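\documentclass{amsart}
\usepackage{amssymb}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\F{{\mathbb F}}
\def\cO{{\mathcal O}}
\def\g{{\mathfrak g}}
\def\fd{{\mathfrak d}}
\def\fl{{\mathfrak l}}
\def\e{\varepsilon}
\newcommand\rank{\operatorname{rank}}
\newcommand\depth{\operatorname{depth}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{bigtheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Every Positive Integer is the Orbit Depth of a Center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the conjecture of Marde\v si\'c, Novikov, Ortiz-Bobadilla and
Pontigo-Herrera that the orbit depth of a cycle of a polynomial Hamiltonian is
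$1$, $2$ or infinite. An explicit product of five real lines has three
non-degenerate centers, each of orbit depth $4$. Every positive integer is the
orbit depth of a center of some real polynomial, and in each depth $\ge 3$ there
is a deformation whose first non-zero Melnikov function has that length on the
orbit. These results are obtained by identifying the quotient of the fundamental
group of a level curve by the orbit and finding the degrees of its relations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Orbit depth is a topological invariant of a loop in a level curve of a
polynomial. Let $F\in\C[x,y]$, let $\pi$ be the fundamental group of a typical
level curve $F^{-1}(t)$, and let $\gamma\in\pi$. The {\em orbit} $\cO$ of
$\gamma$ is the normal subgroup of $\pi$ generated by the images of $\gamma$
under monodromy. Set $K=[\cO,\pi]$, and write $\pi=L_1\supseteq
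L_2\supseteq\cdots$ for the lower central series. The {\em orbit depth} of
$\gamma$ is
$$
\kappa(F,\gamma):=\sup\{j\ge 1:\cO\cap L_j\not\subseteq K\}.
$$

Its interest comes from the infinitesimal forms of Hilbert's 16th problem and of
the center problem. The return map along $\gamma$ of a polynomial deformation
$dF+\e\omega=0$ has an expansion $t+\e M_1(t)+\e^2M_2(t)+\cdots$. The first
non-zero {\em Melnikov function} $M_\mu$ is an iterated integral
\cite{gavrilov}. Extending work of Gavrilov and Iliev \cite{gi},
Marde\v si\'c, Novikov, Ortiz-Bobadilla and Pontigo-Herrera \cite{mnop1} proved
that its length is at most $\kappa(F,\gamma)$, whatever $\omega$ is.

The cycles of a generic polynomial have depth $1$, the center of a triangle has
depth $2$, and the center of $(x^2-1)(y^2-1)$ has infinite depth
\cite{mnop1,mnop2}. In \cite{mnop3} the same authors conjectured that there are
no other possibilities: {\em the depth of a non-trivial cycle of a polynomial is
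$1$, $2$ or infinite.} They confirmed this for quadrilaterals. We show first that
the conjecture fails for five lines.

\begin{bigtheorem}
\label{thm:quintic}
The polynomial $F=x(x-1)y(y-1)(x-2y)$ has three non-degenerate centers. The ovals
around each of them have orbit depth $4$.
\end{bigtheorem}

Here a {\em center} of a real polynomial is a real critical point, isolated among
the complex critical points, that is surrounded by a family of real ovals. An
oval $\gamma$ is non-trivial in the homology of its complex level curve, since
$\int_\gamma x\,dy\neq 0$. When degenerate centers are allowed, there is no
restriction on the depth.

\begin{bigtheorem}
\label{thm:all}
For each integer $k\ge 3$ there is a real polynomial $F$ with a center whose
ovals have orbit depth exactly $k$.
\end{bigtheorem}

In these examples the bound of \cite{mnop1} is attained. The function $M_\mu$ is
defined on every loop in $\cO$, and iterated integrals of length $<k$ vanish on
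$L_k$. As in \cite{mnop4}, the {\em orbit length} of $M_\mu$ is the largest $j$
for which $M_\mu$ is non-zero on $\cO\cap L_j$. The greatest length previously
exhibited for an oval appears to be $3$, in \cite{mnop2}.

\begin{bigtheorem}
\label{thm:melnikov}
The polynomial in Theorem~\ref{thm:all} can be chosen so that, for a polynomial
$1$-form $\omega$ with complex coefficients, the first non-zero Melnikov function
of $dF+\e\omega=0$ along the ovals is $M_k$ and has orbit length $k$.
\end{bigtheorem}

The same construction gives centers for which $\cO/K$ has torsion
(Corollary~\ref{cor:torsion}). It is remarked in \cite{mnop1} that no such
example was known.

The proofs do not compute the action of monodromy on generators of $\pi$. By
Hopf's formula, the depth is the length of Dwyer's filtration \cite{dwyer} of
$H_2(\pi/\cO)$. Roughly speaking, it is the highest degree of a defining relation
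of $\pi/\cO$. We identify this group by comparing it with the fundamental group
of
$$
Y:=\C^2-F^{-1}(0).
$$
For products of lines the answer is as follows. A {\em chamber} is a component of
$Y\cap\R^2$.

\begin{bigtheorem}
\label{thm:lines}
Let $F$ be the product of the equations of distinct real lines. Suppose that the
extreme values of $F$ on the bounded chambers are distinct, and that any two
bounded chambers are joined by a chain of bounded chambers in which consecutive
ones share an edge. If $\gamma$ is an oval in a bounded chamber, then
$$
\pi/\cO\cong\ker\{F_\ast:\pi_1(Y)\to\pi_1(\C^\ast)\}.
$$
\end{bigtheorem}

For the quintic, this group is the kernel of a homomorphism from a product of
three free groups onto $\Z^2$, which was studied by Dison \cite{dison}. In
Section~\ref{sec:quintic} we show that the Lie algebra of its unipotent
completion has three quadratic relations, two cubic relations and one quartic
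relation. Theorem~\ref{thm:all} is proved in Section~\ref{sec:all}. There we use a
non-real polynomial map to send the ovals of a real polynomial to the square of
any prescribed loop in $\C-\{0,1\}$. Which finite depths other than $1$, $2$ and
$4$ occur at non-degenerate centers is left open. We return to this in the last
section.

\section{Preliminaries}

\subsection{Groups}

The lower central series of a group $G$ is written $L_jG$, with $L_1G=G$.
Homology of groups has integer coefficients unless otherwise indicated. We write
$$
\F=\pi_1(\C-\{0,1\}).
$$
It is freely generated by loops $a$ and $b$ about $0$ and $1$.

\subsection{Monodromy}

A non-constant polynomial $F$ is a fiber bundle over the complement of a finite
set $\Sigma\subset\C$, which we take to contain $0$. When the fiber is connected,
its fundamental group $\pi$ is a finitely generated free normal subgroup of
$\pi_1(\C^2-F^{-1}(\Sigma))$, and monodromy is the action by conjugation. Since
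$\cO$ is normal and monodromy invariant, it makes sense to say that an unbased,
unoriented loop in any typical fiber belongs to $\cO$.

\subsection{Generic sections}

A statement holds for {\em generic} parameters if it holds on a non-empty Zariski
open set. We need three facts about complex algebraic varieties.

\begin{enumerate}
\item[(GM)] (Goresky--MacPherson \cite[II.1.1]{smt}.) Let $U$ be smooth and
connected, and let $f:U\to\P^n$ be a morphism all of whose non-empty fibers have
dimension $\dim U-3$. For a generic hyperplane $H$, the variety $f^{-1}(H)$ is
connected and $\pi_1(f^{-1}(H))\to\pi_1(U)$ is an isomorphism.

\item[(N)] (Nori \cite[Lem.~1.5]{nori}.) If $B\to S$ is a smooth surjective
morphism of smooth connected varieties with connected fibers, then
$\pi_1(B_s)\to\pi_1(B)\to\pi_1(S)\to1$ is exact for generic $s$.

\item[(V)] (Verdier \cite[Cor.~5.1]{verdier}.) A morphism to an irreducible
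variety is a topological fiber bundle over a non-empty Zariski open set.
\end{enumerate}

\begin{lemma}
\label{lem:graph}
Let $U$ be a non-empty Zariski open subset of $(\C^2-\{0\})\times\C^m$. Let $E$ be
a finite dimensional subspace of $\C[x,y]$ that contains all monomials of two
consecutive degrees. For generic $g\in E^m$, the map $z\mapsto(z,g(z))$ induces an
isomorphism
$$
\pi_1\big(\{z:(z,g(z))\in U\}\big)\to\pi_1(U).
$$
\end{lemma}

\begin{proof}
Let $\tau_1,\dots,\tau_m$ be the coordinates on $\C^m$. Together, $\tau_m$ and a
basis of $E$ define a morphism from $U$ to a projective space. By the hypothesis
on $E$, its fibers are those of the projection $(z,\tau_m):U\to\C^3$. So (GM) says
that, for generic $g_m\in E$, the hypersurface $\tau_m=g_m(z)$ in $U$ has the same
fundamental group as $U$. This hypersurface is an open subset of
$(\C^2-\{0\})\times\C^{m-1}$. By induction, the conclusion holds for a Zariski
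dense set of $g$. By (V), it holds for generic $g$.
\end{proof}

\section{Depth and the Degrees of Relations}

Dwyer's filtration of the second homology of a group $G$ is defined by
$$
\Phi_{j+1}(G)=\ker\{H_2(G)\to H_2(G/L_jG)\},\qquad j\ge1.
$$
It decreases from $\Phi_2(G)=H_2(G)$. When $H_2(G)\neq0$, set
$$
\depth G=\sup\{j:\Phi_j(G)\neq0\}.
$$

\begin{lemma}
\label{lem:hopf}
Suppose that $G=\Pi/R$, where $\Pi$ is free. Under Hopf's isomorphism
$H_2(G)\cong(R\cap L_2\Pi)/[R,\Pi]$, the subgroup $\Phi_j(G)$ is the image of
$R\cap L_j\Pi$ for all $j\ge2$. In particular, if $H_2(\pi/\cO)\neq0$, then
$$
\kappa(F,\gamma)=\depth(\pi/\cO).
$$
\end{lemma}

\begin{proof}
Hopf's formula identifies $H_2(G/L_jG)$ with a subgroup of
$\Pi/[R,\Pi]L_{j+1}\Pi$. Since $[R,\Pi]\subseteq R$, we have
$R\cap[R,\Pi]L_{j+1}\Pi=[R,\Pi](R\cap L_{j+1}\Pi)$.
\end{proof}

Let $\g=\bigoplus_{n\ge1}\g_n$ be a graded Lie algebra over $\Q$, generated by the
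finite dimensional space $\g_1$. Write it as the quotient of the free Lie algebra
$\mathfrak f$ on $\g_1$ by an ideal $\mathfrak r$. Then $H_2(\g)=\mathfrak
r/[\mathfrak r,\mathfrak f]$, so that
$$
h_n:=\dim H_2(\g)_n
$$
is the number of relations of degree $n$ in a minimal presentation of $\g$. (See,
for example, \cite[\S3]{hain}.)

\begin{lemma}
\label{lem:ranks}
Suppose that $G$ is finitely generated and that, for each $j$, the Malcev Lie
algebra of $G/L_jG$ is isomorphic to $\g/\g_{\ge j}$. Then, for all $j\ge2$,
$$
\rank H_2(G)/\Phi_{j+1}(G)=h_2+\dots+h_j.
$$
\end{lemma}

\begin{proof}
The sequence
$$
H_2(G)\to H_2(G/L_jG)\to L_jG/L_{j+1}G\to0
$$
is exact \cite{stallings}, and its third term has rank $\dim\g_j$. By Nomizu's
theorem \cite{nomizu}, a finitely generated nilpotent group has the same rational
homology as its Malcev Lie algebra. So the rank of the second term is the
dimension of
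$$
H_2(\g/\g_{\ge j})=(\mathfrak r+\mathfrak f_{\ge j})/
([\mathfrak r,\mathfrak f]+\mathfrak f_{\ge j+1}),
$$
which is $h_2+\dots+h_j+\dim\g_j$.
\end{proof}

\section{Orbits and Vanishing Cycles}

Call a polynomial $F$ {\em admissible} if
\begin{enumerate}
\item[(i)] it is non-constant and has no repeated factors;
\item[(ii)] its critical points in $Y$ are non-degenerate and have distinct
critical values;
\item[(iii)] $F:Y\to\C^\ast$ extends to a proper holomorphic map $\overline
Y\to\C^\ast$, where $\overline Y$ is smooth and $\overline Y-Y$ is a disjoint
union of finitely many holomorphic sections.
\end{enumerate}
Conditions (i) and (iii) hold when the top degree form of $F$ has no repeated
factors, as all level curves then meet the line at infinity transversely in the
same points.

By a {\em vanishing cycle} we mean a simple closed curve in a typical fiber that
vanishes, along some path, at a critical point {\em in $Y$}. By (ii) and (iii),
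the Dehn twist about a vanishing cycle is a monodromy transformation. Let $V$ be
the normal subgroup of $\pi$ generated by the vanishing cycles, and set
$$
N=\ker\{F_\ast:\pi_1(Y)\to\pi_1(\C^\ast)\}.
$$

\begin{proposition}
\label{prop:quotient}
If $F$ is admissible, then its typical fiber is connected and $\pi/V\cong N$. If,
in addition, $\cO\supseteq V$, then $\pi/\cO$ is the quotient of $N$ by the normal
closure of $\gamma$ in $\pi_1(Y)$.
\end{proposition}

\begin{proof}
Let $\widetilde Y\to\C$ be the pullback of $Y\to\C^\ast$ along the exponential
map. By (i), $F_\ast$ is surjective. So $\widetilde Y$ is connected and has
fundamental group $N$. The critical values of $\widetilde Y\to\C$ form a closed
discrete set. Apply Lefschetz's description of a pencil \cite[\S5]{lamotke} over
an increasing sequence of disks. It shows that, up to homotopy, $\widetilde Y$ is
obtained from a typical fiber by attaching $2$-cells along vanishing cycles. The
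first assertion follows, since every vanishing cycle is trivial in $\pi_1(Y)$. The
second holds because $\pi_1(\C^2-F^{-1}(\Sigma))\to\pi_1(Y)$ is surjective.
\end{proof}

We check that $\cO\supseteq V$ using the following observation.

\begin{lemma}
\label{lem:once}
Suppose that $F$ is admissible. If a loop $\alpha$ in $\cO$ crosses a vanishing
cycle $\delta$ exactly once, transversely, then $\delta\in\cO$.
\end{lemma}

\begin{proof}
Base both loops at the crossing. The Dehn twist about $\delta$ takes $\alpha$ to a
loop freely homotopic to $\alpha\delta^{\pm1}$, which therefore lies in $\cO$.
\end{proof}

\section{Products of Lines}

In this section $F=\ell_1\cdots\ell_d$, where the $\ell_j$ are real affine
functions that define distinct lines. We assume that there is a bounded chamber.
The linear parts $\lambda_j$ of the $\ell_j$ then span the dual of $\R^2$.

\subsection{Critical points}

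The following lemma is well known.

\begin{lemma}
\label{lem:crit}
There is exactly one critical point of $F$ in each bounded chamber, and it is a
non-degenerate center. There are no other critical points in $Y$. If these
centers have distinct critical values, then $F$ is admissible.
\end{lemma}

\begin{proof}
Suppose that $z\in Y$ is critical, and let $\eta\in\R^2$ be its imaginary part.
The imaginary part of the equation $\sum\lambda_j(\eta)/\ell_j(z)=0$ gives
$\sum\lambda_j(\eta)^2/|\ell_j(z)|^2=0$. So $z$ is real. The Hessian
$-\sum\lambda_j^2/\ell_j^2$ of $\log|F|$ is negative definite, and chambers are
convex. A critical point is therefore non-degenerate and is the unique maximum of
$|F|$ on its chamber. Such a maximum exists exactly when the chamber is bounded.

To verify (iii), blow up each point of the line at infinity in $\P^2$ that lies on
$m\ge2$ of the lines. Since $m<d$, the function $F$ has a pole along each
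exceptional curve. It is now undefined only at $d$ points, where one of the lines
crosses a polar curve. In suitable coordinates at such a point, $F=u/v^n$. Take
$\overline Y$ to be the closure of the graph of $F$ over $\C^\ast$. Near these
points it is the smooth surface $u=tv^n$, in which $\overline Y-Y$ is the section
$v=0$.
\end{proof}

The ovals in a bounded chamber are thus vanishing cycles. (The vanishing path
follows the real axis, with small detours around any other critical values.)

\subsection{Adjacent chambers}

When all intersections of the lines are double points, the next result is a
familiar part of the method of A'Campo \cite{acampo} and Gusein-Zade \cite{gz}. We
need it for points of higher multiplicity too.

\begin{lemma}
\label{lem:adjacent}
Let $C$ and $C'$ be bounded chambers with a common edge, with $F>0$ on $C$. For
small $t>0$, the continuation of the oval $\gamma=C\cap F^{-1}(t)$ along the path
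$te^{i\theta}$, $0\le\theta\le\pi$, is represented by a loop that crosses the oval
$C'\cap F^{-1}(-t)$ exactly once, transversely.
\end{lemma}

\begin{proof}
We construct a continuous family of loops $\gamma^\theta$ in
$F^{-1}(te^{i\theta})$ with $\gamma^0=\gamma$. Fix a small $\rho>0$, and take $t$
much smaller than $\rho$.

Suppose that a vertex $v$ of $C$ lies on $m\ge2$ lines. With $v$ as origin,
$F=HU$, where $H$ is homogeneous of degree $m$ and $U(0)=1$. The local coordinates
$\zeta=U^{1/m}z$ preserve the real plane and the lines through $v$, and
$F=H(\zeta)$. Let $\alpha_v$ be the arc of $\gamma$ in $|\zeta|\le\rho$. Set
$\alpha_v^\theta=e^{i\theta/m}\alpha_v$ in these coordinates. This arc lies in
$F^{-1}(te^{i\theta})$. Since $m\ge2$, the arc $\alpha_v^\pi$ has no real points.

Next consider an edge $[v,v']$ of $C$, on the complex line $\ell$. Choose a real
affine function $s$ with $s(v)=0$ and $s(v')=1$. The other lines meet $\ell$ at
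real values of $s$ outside $(0,1)$, so they miss the strip
$$
\Omega=\{0<\operatorname{Re}s+\operatorname{Im}s<1\}\subset\ell.
$$
Near a compact subset of $\Omega$, each level curve of small level is a graph
parametrized by $s$. When the level is real, its real points are those where $s$
is real.

Let $m'$ be the multiplicity of $v'$. Up to errors of order $\rho^2$, the ends of
$\alpha_v^\theta$ and $\alpha_{v'}^\theta$ near this edge have coordinates
$$
s=ce^{i\theta/m}\quad\text{and}\quad s=1-c'e^{i\theta/m'},
$$
where $c,c'>0$ are of order $\rho$. These points lie in a compact convex subset of
$\Omega$ that does not depend on $t$ or $\theta$. Join them by a straight segment
in the coordinate $s$. Doing this for every edge defines $\gamma^\theta$.

When $\theta=\pi$, each segment runs from the upper to the lower half plane. So
$\gamma^\pi$ has exactly one real point for each edge of $C$. There it crosses the
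real level curve transversely, in the chamber on the other side of that edge.
Since $C$ and $C'$ have only one edge in common, the result follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lines}}

By Lemma~\ref{lem:crit}, $F$ is admissible. Since $\gamma$ is a vanishing cycle,
$\cO\subseteq V$. Apply Lemmas~\ref{lem:once} and \ref{lem:adjacent} to $\pm F$.
They show that if $\cO$ contains the ovals of one bounded chamber, then it
contains those of each adjacent bounded chamber. So $\cO$ contains a vanishing
cycle of every critical point in $Y$. As $\cO$ is monodromy invariant, $\cO=V$.
Now apply Proposition~\ref{prop:quotient}. \qed

\section{A Quintic of Depth $4$}
\label{sec:quintic}

Throughout this section $F=x(x-1)y(y-1)(x-2y)$. Let $D_n$ be the kernel of the
homomorphism $\F^n\to H_1(\F)=\Z^2$ that adds the homology classes of the $n$
entries.

\subsection{The quotient by the orbit}

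There are three bounded chambers. One is the quadrilateral $Q$ with vertices
$(0,0)$, $(1,\frac12)$, $(1,1)$, $(0,1)$. The others are the triangle $T_1$ with
vertices $(0,0)$, $(1,0)$, $(1,\frac12)$, and the triangle $T_2$ with vertices
$(1,\frac12)$, $(2,1)$, $(1,1)$. Both triangles share an edge with $Q$. The
function $F$ is negative on $Q$ and positive on the triangles. On $T_1$,
$$
F\le x(1-x)\cdot y(x-2y)\le x^3(1-x)/8\le 27/2048,
$$
whereas $F=42/2048$ at the point $(\frac32,\frac78)$ of $T_2$. So
Theorem~\ref{thm:lines} applies.

\begin{proposition}
\label{prop:dison}
For each of the three centers, $\pi/\cO\cong D_3$.
\end{proposition}

\begin{proof}
We first compute $\pi_1(Y)$.\footnote{It is Stallings' group. That this is an
arrangement group was observed by Matei and Suciu; see \cite{acm} for a more
general result. We include the argument, as we need the explicit isomorphism.}
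Let $Z=(\C-\{0,1\})^3$, and define $g:Z\to\C^\ast$ by $g(x,y,w)=x/(yw)$. The fiber
over $c$ is the complement in $\P^2$ of the line at infinity and the five lines
$xy(x-1)(y-1)(x-cy)=0$. In particular, $Y=g^{-1}(2)$.

The incidences among these six lines do not depend on $c\in\C^\ast$, except that
three of them meet at $(1,1)$ when $c=1$. So $g$ is a fiber bundle over
$\C^\ast-\{1\}$. Over a small disk about $1$, it is trivial outside a small ball
about $(1,1,1)$. In this ball, $Z$ is the complement of three coordinate planes
and a nearby fiber is the complement of three lines in general position. Both have
fundamental group $\Z^3$, with basis the meridians. By van Kampen's theorem, the
inclusion of a nearby fiber into the preimage of the disk is an isomorphism on
$\pi_1$. The same is then true of the inclusion of $Y$ into the infinite cyclic
covering of $Z$ defined by $g$. Thus
$$
\pi_1(Y)=\ker\{g_\ast:\F^3\to\Z\}.
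$$

On $Y$ we have $F=2\,x(x-1)\,y^2(y-1)\,(w-1)$. This formula extends $F$ to a map
$Z\to\C^\ast$, and $N$ is the kernel of $(g_\ast,F_\ast):\F^3\to\Z^2$. The images
of the generators $a,b$ of the three factors are
$$
(1,1),\ (0,1);\qquad(-1,2),\ (0,1);\qquad(-1,0),\ (0,1).
$$
Each pair is a basis of $\Z^2$. Since $\operatorname{Aut}\F\to\mathrm{GL}_2(\Z)$ is
surjective, $N\cong D_3$.
\end{proof}

\subsection{The homology of $D_3$}

Dison \cite{dison} gave a finite presentation of $D_3$. We compute what we need
directly.

\begin{lemma}
\label{lem:lcs}
For all $j\ge2$, $L_jD_3=(L_j\F)^3$.
\end{lemma}

\begin{proof}
For $g,h\in\F$, the commutator of the elements $(g,g^{-1},1)$ and $(h,1,h^{-1})$ of
$D_3$ is $([g,h],1,1)$. By symmetry, this proves the case $j=2$. The other cases
follow by induction, since $D_3$ projects onto each factor.
\end{proof}

\begin{lemma}
\label{lem:h2}
The group $H_2(D_3)$ is free abelian of rank $6$.
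\end{lemma}

\begin{proof}
For $n\ge 2$, forgetting the first entry gives an extension
$$
1\to[\F,\F]\to D_n\to\F^{n-1}\to1.
$$
The kernel is a free group. Its abelianization is the first homology of the square
grid, a free $\Z[\Z^2]$-module of rank $1$. As an $\F^{n-1}$-module this is
$\Z[\F^{n-1}/D_{n-1}]$. By Shapiro's lemma, the homology spectral sequence of the
extension has just two rows:
$$
E^2_{p,0}=H_p(\F^{n-1})\quad\text{and}\quad E^2_{p,1}=H_p(D_{n-1}).
$$
When $n=2$, it gives $0\to\Z\to H_1(D_2)\to\Z^2\to0$. So $H_1(D_2)\cong\Z^3$. When
$n=3$, since $H_3(\F^2)=0$, it gives the exact sequence
$$
0\to H_1(D_2)\to H_2(D_3)\to H_2(\F^2)\to\Z\to H_1(D_3)\to H_1(\F^2)\to0.
$$
By Lemma~\ref{lem:lcs}, the map $H_1(D_3)\to H_1(\F^2)$ is an isomorphism. So
$H_2(\F^2)=\Z^4$ maps onto $\Z$, and $H_2(D_3)$ is an extension of $\Z^3$ by
$\Z^3$.
\end{proof}

\subsection{The degrees of the relations}

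Let $\fl$ be the free Lie algebra over $\Q$ on two generators, and let $\fd$ be the
kernel of the map $\fl^3\to\fl_1=\Q^2$ that adds the components of degree $1$. The
argument of Lemma~\ref{lem:lcs} shows that $\fd$ is generated by the
$4$-dimensional space $\fd_1$. By that lemma, $D_3/L_jD_3$ is the kernel of
$(\F/L_j\F)^3\to\Z^2$ when $j\ge2$. Malcev completion is exact on finitely
generated nilpotent groups, so the Lie algebra of this kernel is $\fd/\fd_{\ge
j}$. Thus Lemma~\ref{lem:ranks} applies to $D_3$ and $\fd$.

\begin{proposition}
\label{prop:degrees}
For the Lie algebra $\fd$ we have $(h_2,h_3,h_4)=(3,2,1)$, and $h_n=0$ for
$n\ge5$.
\end{proposition}

\begin{proof}
By the Poincar\'e--Birkhoff--Witt theorem, the enveloping algebra of $\fd$ has
Hilbert series $(1-T)^2/(1-2T)^3$. Its reciprocal is the graded Euler
characteristic of the Chevalley--Eilenberg complex:
$$
\sum_{i,n}(-1)^i\dim H_i(\fd)_n\,T^n=\frac{(1-2T)^3}{(1-T)^2}
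=1-4T+3T^2+2T^3+T^4+\cdots.
$$
Here $H_1(\fd)$ lies in degree $1$, and $H_i(\fd)_n=0$ when $i>n$. The group
$H_4(\fd)_4$ is the kernel of the boundary map
$$
\Lambda^4\fd_1\to\Lambda^2\fd_1\otimes\fd_2.
$$
A generator of the line $\Lambda^4\fd_1$ identifies $\Lambda^2\fd_1$ with its dual.
Its boundary then corresponds, up to sign, to the bracket
$\Lambda^2\fd_1\to\fd_2$, which is non-zero. So $H_4(\fd)_4=0$.

Comparing coefficients gives $h_2=3$, $h_3\ge2$ and $h_4\ge1$. But
Lemmas~\ref{lem:ranks} and \ref{lem:h2} imply that $\sum h_n\le6$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:quintic}}

By Lemma~\ref{lem:ranks} and Proposition~\ref{prop:degrees}, the subgroups
$\Phi_4$ and $\Phi_5$ of $H_2(D_3)\cong\Z^6$ have ranks $1$ and $0$. So
$\Phi_4\neq0$ and $\Phi_5=0$. That is, $\depth D_3=4$. The theorem now follows from
Lemma~\ref{lem:hopf} and Proposition~\ref{prop:dison}. \qed

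\section{Centers of Arbitrary Depth}
\label{sec:all}

Set $X=\{(p,q)\in\C^2:pq(p+q)\neq0\}$. The map $(p,q)\mapsto(p/(p+q),\,p+q)$
identifies $X$ with $(\C-\{0,1\})\times\C^\ast$, so that
$$
A:=\pi_1(X)=\F\times\Z.
$$
Most of this section is occupied by the proof of the following realization
result.

\begin{proposition}
\label{prop:realize}
For each $u\in A$ there are $p,q\in\C[x,y]$ and $r\in\R[x,y]$ such that the real
polynomial
$$
F=pq(p+q)\,\bar p\bar q(\bar p+\bar q)\,r
$$
has a center at the origin, and such that the orbit of its ovals satisfies
$$
\pi/\cO\cong(A\times A)/\langle\!\langle(u^2,u^2)\rangle\!\rangle.
$$
More precisely, $(p,q,\bar p,\bar q)$ induces a surjection $\pi\to A\times A$ whose
kernel is contained in $\cO$ and which takes an oval to a conjugate of
$(u^2,u^2)$.
\end{proposition}

Here a bar denotes conjugation of coefficients. The fundamental group of the second
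copy of $X$ is identified with $A$ by complex conjugation.

\subsection{Conjugacy of vanishing cycles}

The factor $r$ serves to make the monodromy large. The proof of the next lemma
adapts the classical argument that the vanishing cycles of a Lefschetz pencil are
conjugate \cite[\S7]{lamotke}.

\begin{lemma}
\label{lem:conjugate}
Let $P$ be a polynomial and $r_4$ a binary quartic form. Suppose that the top
degree form of $Pr_4$ has no repeated factors. Let $S$ be the affine space of
polynomials with top degree form $r_4$. For generic $r\in S$, the polynomial $F=Pr$
is admissible, and the orbit of any one of its vanishing cycles is $V$.
\end{lemma}

\begin{proof}
Conditions (i) and (iii) hold for all $r\in S$. Polynomials of degree $\le3$ have
arbitrary $1$-jets at two distinct points. So, as $r$ varies, $Pr$ has arbitrary
$1$-jets at two distinct points of $\{P\neq0\}$. In particular,
$$
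I=\{(z,r):P(z)\neq0,\ d(Pr)(z)=0\}
$$
is an affine bundle over $\{P\neq0\}$, and hence smooth and irreducible. If $r$ is a
regular value of $I\to S$, then the critical points of $Pr$ in $\{P\neq0\}$ are
non-degenerate. Requiring two given points to be critical with the same value
imposes five independent conditions on $r$, while pairs of points depend on four
parameters. So (ii) holds for generic $r$.

Let $B\subset S\times\C^\ast$ be the set of $(r,t)$ for which the curve $Pr=t$ is
smooth. Since all of these curves are transverse to the line at infinity, $B$ is
Zariski open and the curves form a fiber bundle over it. Let $I'$ be the Zariski
open subset of $I$ where $r(z)\neq0$ and where $z$ is a node and the only singular
point of its level curve. It is path connected.

Fix a generic $r$, and let $z_0,z_1\in Y$ be critical points of $F=Pr$. Join
$(z_0,r)$ to $(z_1,r)$ by a path $(z_s,r_s)$ in $I'$. For small $\eta>0$,
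$$
s\mapsto\big(r_s,\,(Pr_s)(z_s)+\eta\big)
$$
is a path in $B$. It carries the small cycle vanishing at $z_0$ to the one
vanishing at $z_1$. So, up to orientation, any two vanishing cycles in a given
fiber of $F$ differ by the monodromy of a loop in $B$. The projection $B\to S$ is
smooth and surjective with connected fibers, and $S$ is simply connected. By (N),
every loop in $B$ is homotopic to one in the fiber over $r$. The two cycles
therefore differ by a monodromy transformation of $F$.
\end{proof}

\subsection{The choice of $p$ and $q$}

Represent $u$ by a map $\R/\pi\Z\to X$, and approximate it uniformly by a pair of
Laurent polynomials in $e^{2i\theta}$ with exponents between $-n$ and $n$, where
$n\ge1$. On the unit circle,
$$
e^{2ij\theta}=(x+iy)^{n+j}(x-iy)^{n-j}.
$$
We obtain complex binary forms $p_0,q_0$ of degree $d=2n$ that map $\R^2-\{0\}$ to
$X$ and take the unit circle to the free homotopy class of $u^2$.

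Let $E$ be the span of the monomials of degrees $d+1$ and $d+2$. For $g\in E^4$, set
$$
p=p_0+g_1,\quad q=q_0+g_2,\quad p'=\bar p_0+g_3,\quad q'=\bar q_0+g_4
$$
and $P=pq(p+q)\,p'q'(p'+q')$. Apply Lemma~\ref{lem:graph} to the set $U$ of
$(z,\tau)\in(\C^2-\{0\})\times\C^4$ for which
$$
(p_0,q_0,\bar p_0,\bar q_0)(z)+\tau\in X\times X.
$$
It is isomorphic to $(\C^2-\{0\})\times X\times X$. Since $P(0)=0$, we conclude
that, for generic $g$, the map $(p,q,p',q')$ induces an isomorphism
\begin{equation}
\label{eqn:P}
\pi_1(\{P\neq0\})\cong A\times A.
\end{equation}
Also, for generic $g$, the top degree form of $P$ has no repeated factors.

The set of $g$ with $g_3=\bar g_1$ and $g_4=\bar g_2$ is a real form of $E^4$, so it
is Zariski dense. Fix a generic $g$ in it. Then $P$ is real and equals
$|pq(p+q)|^2$ on $\R^2$. Its lowest degree form $P_0$ has degree $m=6d$ and is
positive on $\R^2-\{0\}$. Under (\ref{eqn:P}), a small real circle about the origin
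corresponds to a conjugate of $(u^2,u^2)$.

\subsection{The choice of $r$}

Let $\eta>0$, and use polar coordinates $z=\eta\rho(\cos\theta,\sin\theta)$,
$0\le\rho\le1$. Start with $r=\eta^2-x^2-y^2$. Then
$$
Pr=\eta^{m+2}\rho^mf(\rho,\theta),
$$
where $f$ tends to $P_0(\cos\theta,\sin\theta)(1-\rho^2)$ in the $C^2$ topology as
$\eta\to0$. The radial derivative of $Pr$ has the sign of $mf+\rho f_\rho$, which
tends to
$$
P_0(\cos\theta,\sin\theta)\big(m-(m+2)\rho^2\big).
$$
Fix $\eta$ so small that:
\begin{enumerate}
\item[$(\ast)$] on each ray, $Pr$ increases with positive derivative from the
origin to a non-degenerate maximum, and these maxima form a smooth closed curve
$\Gamma$ transverse to the rays.
\end{enumerate}
The same argument shows that $(\ast)$ holds for all real $r$ of degree $\le4$ close
to $\eta^2-x^2-y^2$.

Apply Lemma~\ref{lem:graph} to $U=\{P\neq0\}\times\C^\ast$. It shows that, for
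generic $r$ of degree $\le4$, the complement $Y$ of the zero set of $F=Pr$ satisfies
\begin{equation}
\label{eqn:Y}
\pi_1(Y)\cong A\times A\times\Z,
\end{equation}
where the last coordinate is the winding number of $r$. Choose first a small
generic real quartic form $r_4$, and then generic real terms of lower degree close
to $\eta^2-x^2-y^2$. The resulting real $r$ satisfies $(\ast)$, (\ref{eqn:Y}) and the
conclusion of Lemma~\ref{lem:conjugate}.

\subsection{Proof of Proposition~\ref{prop:realize}}

Let $c>0$ be the minimum of $F$ on $\Gamma$. For $0<t<c$, the points inside $\Gamma$
where $F=t$ form a star-shaped oval $\gamma_t$. All critical points of $F$ are
isolated, as its top degree form has no repeated factors. So the origin is a
center.

Let $z\in\Gamma$ be a point where $F=c$. The derivatives of $F$ at $z$ along the ray
and along $\Gamma$ both vanish, so $z$ is critical. It is non-degenerate because $F$
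is admissible. It is a saddle because it is a maximum on the ray and a minimum on
$\Gamma$. Choose real analytic coordinates at $z$ in which
$$
F=c+\xi_1^2-\xi_2^2.
$$
The two real sectors where $F<c$ miss $\Gamma$, and the ray through $z$ passes from
one to the other. So exactly one of them lies inside $\Gamma$.

For $t$ slightly less than $c$, the cycle $\delta$ that vanishes at $z$ is the circle
in $F^{-1}(t)$ on which $\xi_1$ is imaginary and $\xi_2$ is real. It crosses the real
level curve transversely at two points, one in each sector. It therefore crosses
$\gamma_t$ exactly once. By Lemma~\ref{lem:once}, $\delta\in\cO$. By
Lemma~\ref{lem:conjugate}, $V\subseteq\cO$.

Since $F_\ast$ maps the last factor of (\ref{eqn:Y}) isomorphically onto
$\pi_1(\C^\ast)$, the projection $N\to A\times A$ is an isomorphism. It takes
$\gamma_t$ to a conjugate of $(u^2,u^2)$. Proposition~\ref{prop:quotient} completes
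the proof. \qed

\subsection{Proof of Theorem~\ref{thm:all}}
\label{sec:proof_all}

Let $k\ge3$, and take
$$
u=[a,[a,\dots,[a,b]\dots]]\in\F\subset A,
$$
where $a$ occurs $k-1$ times. The class of $u$ in the free abelian group
$L_k\F/L_{k+1}\F$ is non-zero. So $w=(u^2,u^2)$ has infinite order in
$L_k(A\times A)/L_{k+1}(A\times A)$.

The group $A\times A$ has a presentation with six generators whose relators
$c_1,\dots,c_{13}$ are the commutators of thirteen distinct pairs of generators. Let
$\Pi$ be the free group on these generators, and lift $w$ to $\tilde w\in L_k\Pi$. By
Proposition~\ref{prop:realize}, $\pi/\cO\cong\Pi/R$, where $R$ is normally generated
by the $c_i$ and $\tilde w$. Note that $[R,\Pi]\subseteq L_3\Pi$, and that the image
of $[R,\Pi]$ in $A\times A$ lies in $L_{k+1}(A\times A)$. In particular, $\tilde w$ is
an element of $R\cap L_k\Pi$ that does not lie in $[R,\Pi]$.

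Now suppose that $\sigma\in R\cap L_{k+1}\Pi$. Write
$$
\sigma\equiv c_1^{n_1}\cdots c_{13}^{n_{13}}\,\tilde w^n\bmod[R,\Pi].
$$
The $c_i$ are independent in $L_2\Pi/L_3\Pi$ and $k\ge3$, so all $n_i$ vanish.
Projecting to $A\times A$ then gives $w^n\in L_{k+1}(A\times A)$, so $n=0$. Thus
$\sigma\in[R,\Pi]$.

By Lemma~\ref{lem:hopf}, $\Phi_k(\pi/\cO)\neq0$ and $\Phi_{k+1}(\pi/\cO)=0$, and the
orbit depth is $k$. \qed

\medskip

The same computation shows that $\Phi_3=\dots=\Phi_k\cong\Z$. So the filtration of
$\cO/K$ can have arbitrarily long gaps, and the depth cannot be read off from the
first graded quotient that vanishes.

\begin{corollary}
\label{cor:torsion}
There is a real polynomial with a center for which $\cO/K$ has non-trivial torsion.
\end{corollary}

\begin{proof}
Take $u$ to be a generator of the center of $A$. Then
$\pi/\cO\cong\F^2\times\Z\times\Z/2$. By the K\"unneth formula, the subgroup
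$H_2(\pi/\cO)$ of $\cO/K$ contains $(\Z/2)^5$.
\end{proof}

\section{Melnikov Functions of Arbitrary Orbit Length}

In this section we prove Theorem~\ref{thm:melnikov}. We keep the polynomial $F$ and
the element $u$ of Section~\ref{sec:proof_all}. The function $v=p/(p+q)$ maps $Y$ to
$\C-\{0,1\}$. Set
$$
\omega=-F\,\frac{dv}{v}-F^2\frac{dv}{v-1}.
$$
This form is polynomial because $p$, $q$ and $p+q$ divide $F$. With $\tau=1/F$, the
equation $dF+\e\omega=0$ on $Y$ is the pullback along $(v,\tau)$ of the linear
equation
\begin{equation}
\label{eqn:linear}
d\tau=-\e\Big(\tau\,\frac{dv}{v}+\frac{dv}{v-1}\Big).
\end{equation}
The first non-zero Melnikov function does not depend on the transversal, which we
take to lie in a level curve of $v$. The return map along any $\sigma\in\pi$ is then
the monodromy of (\ref{eqn:linear}) along $v_\ast\sigma\in\F$.

The monodromy along $a$ is an affine map with linear part $\lambda=e^{-2\pi i\e}$. The
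monodromy along $b$ is translation by $-2\pi i\e+O(\e^2)$. The commutator of the first
map with translation by $\beta$ is translation by $\pm(\lambda^{\pm1}-1)\beta$, the
signs depending on conventions. So the monodromy along $u^2$ is translation by
$\pm2(2\pi i\e)^k+O(\e^{k+1})$. In the coordinate $t=1/\tau$, it is
\begin{equation}
\label{eqn:return}
t\mapsto t\pm2(2\pi i)^k\,t^2\,\e^k+O(\e^{k+1}).
\end{equation}
The monodromy along a conjugate of $u^2$ has the same form. So, along the ovals,
$M_1=\dots=M_{k-1}=0$ and $M_k\neq0$.

Since $\pi\to A\times A$ is surjective, there is $\sigma\in L_k\pi$ with image
$(u^2,u^2)$. It lies in $\cO$ by Proposition~\ref{prop:realize}, and its return map is
(\ref{eqn:return}). Thus $M_k$ is non-zero on $\cO\cap L_k$. It vanishes on $\cO\cap
L_{k+1}$, since return maps along elements of $L_{k+1}$ are the identity modulo
$\e^{k+1}$. Its orbit length is therefore $k$. \qed

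\medskip

Theorem~\ref{thm:melnikov} concerns $M_k$ as a function on $\cO$: no combination of
iterated integrals of length $<k$ agrees with it on all loops of the orbit. As a
function of $t$ alone, it is a monomial.

\section{Speculation}

The construction in Section~\ref{sec:all} needs a degenerate center. Near a
non-degenerate one, the local fundamental group of $Y$ is abelian, so there is no room
to prescribe a word. At non-degenerate centers the depths $1$, $2$, $4$ and $\infty$
occur, and we have no example of finite depth greater than $4$.

\begin{question}
If the orbit depth of a non-degenerate center is finite, is it at most $4$?
\end{question}

One reason to ask is Morgan's theorem \cite{morgan} that the Malcev Lie algebra of a
smooth complex variety has a presentation with relations of weight at most $4$. It does
not answer the question, because $N$ is the fundamental group of an infinite cyclic
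covering of a variety. For the parallelogram, $N$ has relations of all degrees $\ge2$.

The form $\omega$ in Theorem~\ref{thm:melnikov} involves only one of the two conjugate
maps to $X$, and so is not real. We do not know whether the orbit lengths of first
non-zero Melnikov functions of {\em real} deformations along real ovals are bounded by
an absolute constant.

\end{document}
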